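# Pole subtraction is a ring homomorphism: a short proof and a correction of the Ceyhan–Marcolli theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ceyhan and Marcolli state that pole subtraction makes the even logarithmic forms along a normal crossings divisor into a Rota–Baxter algebra of weight −1, and that these algebras combine into a single one for all configuration spaces. Their printed formula subtracts some terms more than once, and we show that it violates the Rota–Baxter identity wherever two components cross. With each term subtracted once, both assertions hold for every normal crossings divisor. The proof takes a few lines: subtracting the poles is the substitution $df_j/f_j\mapsto 0$, which is a ring homomorphism. We also give a coordinate-free version for global forms on projective varieties.

## 1. The theorem

A linear operator $T$ on an associative algebra is *Rota–Baxter* (always of weight $-1$ here) if

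$$T(x)T(y)+T(xy)=T(T(x)y)+T(xT(y)).\tag{RB}$$

Let $Y$ be a smooth complex variety of dimension $d$ and $D$ a normal crossings divisor. As in [CM], let $f_1,\dots,f_n$ be local parameters at a point $p$ that define the components $D_1,\dots,D_n$ of $D$ there. Complete them to coordinates $f_1,\dots,f_d$ on a neighbourhood $V$ of $p$, and put $\theta_j=df_j/f_j$ for $j\le n$. By definition, the logarithmic forms on $V$ are the exterior algebra

$$A=\textstyle\bigwedge_{\mathcal O(V)}(\theta_1,\dots,\theta_n,df_{n+1},\dots,df_d).$$

Its even part $A^{\rm ev}$ is commutative. Functions and forms may be taken algebraic or holomorphic.

The main theorem of Ceyhan and Marcolli [CM, Theorems 6.3 and 6.4] concerns the polar part of a form, which they write as

$$S\eta=\sum_{j=1}^n\theta_j\wedge \operatorname{Res}_{D_j}\eta .\tag{1}$$

The residue lives on $D_j$, so it must be extended to $V$ for (1) to make sense. Write uniquely $\eta=\theta_j\wedge r_j\eta+\beta$, where neither $r_j\eta$ nor $\beta$ involves the generator $\theta_j$. Then $\operatorname{Res}_{D_j}\eta=(r_j\eta)|_{D_j}$, and we use $r_j\eta$ as the extension. It is linear over functions, as the computation in [CM] requires.

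A monomial containing $k$ of the $\theta_j$ is counted $k$ times in (1). To count it once, take each residue from what is left after the previous subtractions:

$$T\eta=\sum_{j=1}^n\theta_j\wedge r_j\eta_{j-1},\qquad \eta_0=\eta,\quad \eta_j=\eta_{j-1}-\theta_j\wedge r_j\eta_{j-1}.\tag{2}$$

Thus $T=S$ when $D$ is smooth. In general they agree on monomials containing at most one $\theta_j$.

**Theorem 1.**

**(a)** *The operator $T$ is an idempotent Rota–Baxter operator on $A$ and on $A^{\rm ev}$. The form $\eta-T\eta$ is regular, so $T\eta$ has the same iterated residues as $\eta$. Moreover,*

$$T(xy)=T(x)y+xT(y)-T(x)T(y).\tag{3}$$

**(b)** *Let $(R_\nu,T_\nu)$ be any family of such algebras of even forms. Let $\mathcal R=\bigotimes_\nu R_\nu$ be their tensor product over $\mathbb C$, spanned by finite products $\eta_{\nu_1}\wedge\dots\wedge\eta_{\nu_k}$. There is a unique linear operator on $\mathcal R$ that extends every $T_\nu$ and satisfies (3). It is idempotent and Rota–Baxter.*

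With (2) in place of (1), part (a) contains Lemma 6.1, Corollary 6.2 and Theorem 6.3 of [CM]. Part (b), applied to the wonderful compactifications of configuration spaces, is their Theorem 6.4, in which (3) is the defining rule.

### Previous work

The argument in [CM] has three steps: a lemma on iterated residues using Leray coboundaries, an expansion of the residues of a product, and an induction on the number of tensor factors. The first step is incorrect at crossings (see §3).

Marcolli and Ni [MN, §2.2] check (RB) for polar parts of meromorphic forms by expanding its four terms. They then treat logarithmic forms along smooth and simple normal crossings divisors [MN, §§3–4]. From (RB) and two further identities they deduce that $1-T$ is multiplicative, and hence that the Birkhoff factorization simplifies [MN, §2.4]. This is the simplest earlier treatment I know.

That idempotent algebra endomorphisms give Rota–Baxter operators is standard; see [EGM, §2.2], and [At] for the underlying splitting principle. We reprove what we need.

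### What is new

1. We reverse the order of the argument in [MN]. Multiplicativity of $1-T$ is immediate from the definition, and all of Theorem 1 follows from it. The proof (§2) uses no residue calculus, signs, induction or cited result.
2. We show that the correction is necessary. For $n\ge2$ the printed operator (1) is not Rota–Baxter, however the residues are extended, so the theorem exactly as printed cannot be proved. For $n=1$ we prove it as printed (§3).
3. Formulas (1) and (2) depend on coordinates. For global forms on a projective variety we construct a canonical Rota–Baxter operator whose kernel is exactly the regular forms (§4). This supplement uses classical Hodge theory and is not needed for Theorem 1.

## 2. Proof of Theorem 1

**Lemma 2.** *If $P$ is an algebra endomorphism with $P^2=P$, then $T=1-P$ is idempotent and satisfies (3) and (RB).*

*Proof.* Idempotence is clear. Equation (3) is the identity $P(xy)=P(x)P(y)$ written in terms of $T$. The elements $T(x)y$ and $xT(y)$ lie in the ideal $\ker P$, so $T$ fixes them. Hence (3) is (RB). ∎

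*Proof of Theorem 1.* (a) In (2), $\eta_j$ is $\eta_{j-1}$ with $\theta_j$ set to zero, and the sum telescopes to $\eta-\eta_n$. So $P=1-T$ is the substitution

$$P\eta=\eta\,\big|_{\theta_1=\dots=\theta_n=0}.$$

Setting some generators of an exterior algebra to zero is an idempotent, degree-preserving algebra endomorphism, so Lemma 2 applies to $A$ and to $A^{\rm ev}$. The form $P\eta$ contains no $\theta_j$, so it is regular.

(b) Each $1-T_\nu$ is a unital idempotent algebra endomorphism, hence so is $P=\bigotimes_\nu(1-T_\nu)$. Apply Lemma 2. The operator $1-P$ extends every $T_\nu$. It is the only extension satisfying (3), because the $R_\nu$ generate $\mathcal R$. ∎

## 3. The printed formula

An *extension of the residues* is a family of $\mathbb C$-linear maps $\rho_j:A\to A$ of degree $-1$ such that $\rho_j\eta$ has no pole along $D_j$ and restricts there to $\operatorname{Res}_{D_j}\eta$. Each such family gives a reading $S=\sum_j\theta_j\wedge\rho_j$ of (1).

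One example is $\rho_j=r_j$. Another is the pullback of the residue along a coordinate projection from a polydisc $V$ onto $D_j$. In the second example $\rho_j\eta$ depends only on the residue.

**Proposition 3.**

**(a)** *If $n\ge2$, then $S$ fails (RB) on $A^{\rm ev}$ for every extension of the residues.*

**(b)** *If $n=1$, then $S$ satisfies (RB) when $\rho_1=r_1$, and also whenever $\rho_1\eta$ depends only on $\operatorname{Res}_{D_1}\eta$.*

*Proof.* (a) Since $S(1)=0$, putting $x=1$ in (RB) would give $S^2=S$ on $A^{\rm ev}$.

For a 2-form $\eta$, let $c(\eta)$ be the value at $p$ of its coefficient of $\theta_1\wedge\theta_2$. Only the summands $j=1,2$ contribute to $c(S\eta)$. The first contributes the value at $p$ of the coefficient of $\theta_2$ in $\rho_1\eta$. This value is $c(\eta)$, because $\rho_1\eta$ and $r_1\eta$ have the same restriction to $D_1$. By symmetry the second summand also contributes $c(\eta)$. Therefore

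$$c(S\eta)=2c(\eta).$$

For $\eta=\theta_1\wedge\theta_2$ we get $c(S^2\eta)=4$ and $c(S\eta)=2$, so $S^2\ne S$.

(b) If $\rho_1=r_1$, then $S=T$ and Theorem 1 applies. In the other case $S$ kills regular forms. The form $x-Sx$ has zero residue, so it is regular. Also $S(x)S(y)=0$, because $\theta_1\wedge\theta_1=0$. Hence

$$xy-S(x)y-xS(y)=(x-Sx)(y-Sy)$$

is regular, and applying $S$ gives (RB). ∎

The error in [CM] is in the proof of Lemma 6.1, which asserts that $\operatorname{Res}_{D_j}S\eta=\operatorname{Res}_{D_j}\eta$ by construction. The summands of (1) with index other than $j$ can also have poles along $D_j$. This matters in the application, since boundary components of the wonderful compactifications do cross.

The correction (2) is forced in the following sense. Ceyhan and Marcolli derive (RB) from the product rule (3). Since $A$ is generated in degrees $0$ and $1$, our $T$ is the only linear operator on $A$ that satisfies (3) and agrees with $\sum_j\theta_j\wedge r_j$ in those degrees.

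## 4. A canonical operator on global forms

Now let $Y$ be smooth and projective, $D$ a simple normal crossings divisor, and $j:U=Y\setminus D\to Y$ the inclusion. Put

$$A_Y=\bigoplus_q H^0(Y,\Omega^q_Y(\log D)),\qquad B_Y=\bigoplus_q H^0(Y,\Omega_Y^q).$$

We work in the analytic topology and use three classical facts.

- **(H1)** Every form in $A_Y$ is closed on $U$ [De, Corollaire 3.2.14].
- **(H2)** The inclusion of $\Omega_Y^\bullet(\log D)$ in $j_*\mathcal E_U^\bullet$, where $\mathcal E_U^\bullet$ is the complex of smooth forms, is a quasi-isomorphism [De, §3.1], [Vo, §8.2]. As it respects wedge products, it gives a ring isomorphism $\mathbb H^*(Y,\Omega_Y^\bullet(\log D))\cong H^*(U,\mathbb C)$.
- **(H3)** Sending $\alpha$ to the Dolbeault class of $\bar\alpha$ is a bijection $H^0(Y,\Omega^q_Y)\to H^q(Y,\mathcal O_Y)$. This is Hodge symmetry [Vo, §6.1].

**Theorem 4.** *There is a canonical degree-preserving algebra homomorphism $P:A_Y\to B_Y$ that is the identity on $B_Y$. Consequently $T=1-P$ has kernel $B_Y$, and both parts of Theorem 1 hold for the algebras $A_Y$ with this operator.*

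*Proof.* Projection onto degree zero, $\Omega^\bullet_Y(\log D)\to\mathcal O_Y$, is a morphism of sheaves of differential graded algebras. By (H2) it induces a graded ring homomorphism

$$\varepsilon:H^*(U,\mathbb C)\to H^*(Y,\mathcal O_Y).$$

Its composite with restriction from $Y$ to $U$ is induced by $\mathbb C\subset\mathcal O_Y$. That composite sends the class of a closed $q$-form on $Y$ to the Dolbeault class of its $(0,q)$-part.

By (H1) we may define $h(\eta)=\varepsilon[\bar\eta]$ for $\eta\in A_Y$. This is a conjugate-linear graded ring homomorphism. Its restriction to $B_Y$ is the bijection in (H3). So

$$P=(h|_{B_Y})^{-1}\circ h$$

is a $\mathbb C$-linear graded ring homomorphism that fixes $B_Y$. The remaining assertions follow from Lemma 2 exactly as in §2. ∎

For example, on a curve $T$ fixes every differential of the third kind whose periods on $U$ are purely imaginary, since then $\varepsilon[\bar\eta]=-\varepsilon[\eta]=0$. So $T$ extends the classical normalization of such differentials. The idea of obtaining canonical splittings from the conjugate Hodge filtration is Deligne's [De].

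## 5. The consequences for renormalization

Let $(R,T)$ be any of the commutative algebras in Theorems 1 and 4, and put $P=1-T$. Let $H$ be a connected graded commutative Hopf algebra with counit $e$, such as the Connes–Kreimer algebra of Feynman graphs [CK]. The algebra homomorphisms $H\to R$ form a group under convolution $\star$, with identity $e$.

The Birkhoff factorization now needs no recursion. The formula for $\phi_+$ below is that of [MN, §2.4]; compare also [EGM, §2].

**Corollary 5.** *Every algebra homomorphism $\phi:H\to R$ factors uniquely in this group as $\phi=\phi_-^{-1}\star\phi_+$ with $\phi_+(H)\subset PR$ and $\phi_-(\ker e)\subset TR$. The factors are*

$$\phi_+=P\phi,\qquad \phi_-=(P\phi)\star\phi^{-1}.$$

*Proof.* The two conditions say that $P\phi_+=\phi_+$ and $P\phi_-=e$. Composition with $P$ is an idempotent endomorphism of the convolution group. Applying it to the factorization forces $\phi_+=P\phi$, which determines $\phi_-$. Conversely, the displayed factors satisfy both conditions. ∎

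These are the factors given by the recursion used in [CM]. Indeed, let $X\in\ker e$ have reduced coproduct $\sum X'\otimes X''$. Then $\phi_+=\phi_-\star\phi$ reads

$$\phi_+(X)-\phi_-(X)=\phi(X)+\sum\phi_-(X')\phi(X''),$$

and applying $T$ and $1-T$ gives the two recursive formulas.

**The period statement.** Consider a graph $\Gamma$ with $N\ge1$ internal vertices in spacetime dimension $\delta$. In [CM], $\phi(\Gamma)$ is a logarithmic form $\eta_\Gamma$ of degree $2\delta N$ on an iterated blow-up of $(\mathbb P^\delta\times\mathbb P^\delta)^N$. We take these forms as given. The renormalized integral is the integral of $\phi_+(\Gamma)$ over a complex subvariety of dimension $\delta N$, and [CM, Corollary 6.6] states that it is a mixed Tate period.

By Corollary 5, $\phi_+(\Gamma)=P\eta_\Gamma$ is a holomorphic form of degree $2\delta N>\delta N$. Its restriction to that subvariety therefore vanishes. So the period statement holds, but only because the integral is zero. Our correction is not the cause, since every holomorphic form of that degree restricts to zero.

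## Appendix. The Gegenbauer expansion

The one other theorem proved in [CM], Theorem 5.1, is independent of the above. It concerns the massive propagator in dimension $2\lambda+2\ge3$,

$$G=(2\pi)^{-\lambda-1}(m/r)^\lambda K_\lambda(mr),\qquad r=|x-y|.$$

With like terms collected, it says that each term of the short-distance series of $G$ expands in the Gegenbauer polynomials $C^{(\lambda)}_k$ with coefficients in $\mathbb Q[m,\log m,\pi^{-1},\gamma,\log2]$. Here $\gamma$ is Euler's constant, and $\sqrt\pi^{\pm1}$ is also allowed for half-integral $\lambda$. We include a short proof for completeness and claim no novelty. Explicit coefficients, and the device of differentiating in the exponent, are in [CHLR].

Suppose $0<|y|<|x|$. Put $t=|y|/|x|$, and let $u$ be the cosine of the angle between $x$ and $y$. The coefficient of $t^k$ in $(1-2tu+t^2)^{s/2}$ is a $\mathbb Q[s]$-combination of $u^k,u^{k-2},\dots$. The polynomial $C_k^{(\lambda)}$ has rational coefficients, degree exactly $k$, and the parity of $k$. Hence

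$$r^s=|x|^s\sum_{k\ge0}t^k\sum_{0\le i\le k/2}c_{ki}(s)\,C^{(\lambda)}_{k-2i}(u),\qquad c_{ki}\in\mathbb Q[s].$$

The function $(1-2tu+t^2)^{s/2}$ is holomorphic for $s\in\mathbb C$ and $|t|<1$, so we may differentiate termwise in $s$. This expands $r^s\log r$ in the same way, with $c_{ki}(s)\log|x|+c_{ki}'(s)$ in place of $c_{ki}(s)$.

By the standard series for $K_\lambda$ [Wa, §3.71], each term of $G$ is a rational linear combination of the following, for some integer $s\ge-2\lambda$:

- for integral $\lambda$, the function $\pi^{-\lambda-1}m^{2\lambda+s}r^s$ and its product with $\log(mr/2)+\gamma$;
- for half-integral $\lambda$, the function $\pi^{-\lambda-1/2}m^{2\lambda+s}r^s$.

Substituting the expansions of $r^s$ and $r^s\log r$ proves the claim. ∎
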